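\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Gm}{\GG_{\mathrm m}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calL}{\mathcal L}
\newcommand{\calO}{\mathcal O}
\newcommand{\calV}{\mathcal V}
\newcommand{\calW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\codim}{codim}
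\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\wt}{wt}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal bounds for exceptional linear subvarieties]
{On the optimal bound for the number of exceptional linear subvarieties for the power map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37P15; Secondary: 11D45, 11G50}
\keywords{arithmetic dynamics, Mordell--Lang conjecture, Vojta's inequality}

\begin{abstract}
Let $\phi$ be the $d^{\text{th}}$-power map on $\PP^n$, and let $P$ be a point with multiplicatively independent coordinates. Silverman and Viray proved that the number of linear subspaces super-spanned by the orbit of $P$ is bounded in terms of $n$. Their method gives a doubly exponential bound. We show that when $d$ is large in terms of $n$, the true maximum is $\exp(\Theta(\sqrt n))$: it is at most $38^{\sqrt n}$, and for large $n$ it is at least $2^{\sqrt n}$. For every $d\ge2$ we prove the bound $\exp(n^{O(1)})$, assuming only that no ratio of two coordinates of $P$ is a root of unity. Under this weaker assumption, and for large $d$, we also show that a hyperplane contains at most $2n$ points of the orbit, which is best possible.
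\end{abstract}

\maketitle

\section{The Dynamical Mordell--Lang Conjecture and Super-Spanning}

The Mordell--Lang conjecture, proved by Laurent for tori and by Faltings for abelian varieties, asserts that a subvariety meets a finitely generated subgroup in a finite union of cosets. Its dynamical counterpart replaces the subgroup by an orbit
\[
  \calO_\phi(P)=\{P,\phi(P),\phi^2(P),\ldots\},
\]
and predicts that the times at which the orbit visits a subvariety form finitely many arithmetic progressions; see~\cite{BGT}. In particular, a Zariski dense orbit should meet each proper subvariety in a finite set.

Silverman and Viray~\cite{SV} asked what happens when the subvariety varies over all linear subspaces of $\PP^n$. In their terminology, $r+1$ points \emph{super-span} a linear space $L$ of dimension $r-1$ if any $r$ of them span $L$. We write $\calL_{\phi,P}$ for the set of proper linear subspaces, of all dimensions, that are super-spanned by points of $\calO_\phi(P)$.

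\begin{conjecture}[Silverman--Viray]\label{conj:SV}
If $\phi$ is an endomorphism of $\PP^n_\CC$ of degree $d\ge2$ and $\calO_\phi(P)$ is Zariski dense, then $\#\calL_{\phi,P}$ is bounded in terms of $n$ and $d$.
\end{conjecture}

From now on $n\ge2$ and $d\ge2$, and
\[
  \phi([z_0,\ldots,z_n])=[z_0^d,\ldots,z_n^d],\qquad
  P=[\alpha_0,\ldots,\alpha_n],\quad \alpha_j\in\CC^*,\quad\alpha_0=1.
\]
We call $P$ \emph{independent} if $\alpha_1,\ldots,\alpha_n$ are multiplicatively independent, and \emph{nondegenerate} if no ratio $\alpha_j/\alpha_l$ with $j\ne l$ is a root of unity. The main theorem of~\cite{SV} bounds $\#\calL_{\phi,P}$ in terms of $n$ when $P$ is independent. The bound that comes out of the proof is doubly exponential in $n$. Our main result finds the correct order of growth of its logarithm for large $d$.

\begin{theorem}\label{thm:main}
\textup{(a)} For each $n$ there is a $d_0(n)$ such that, for all $d\ge d_0(n)$ and all independent $P$,
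\[
  \#\calL_{\phi,P}\le\exp\bigl(2\pi\sqrt{n/3}\bigr)<38^{\sqrt n}.
\]
\textup{(b)} For all sufficiently large $n$ and every $d\ge2$, there is an independent $P$ with
\[
  \#\calL_{\phi,P}\ge2^{\sqrt n}.
\]
\end{theorem}

With no restriction on $d$, we remove one exponential from the bound of~\cite{SV} and also dispense with multiplicative independence.

\begin{theorem}\label{thm:alld}
There is an absolute constant $C$ such that $\#\calL_{\phi,P}\le\exp(n^C)$ for every $d\ge2$ and every nondegenerate $P$.
\end{theorem}

Nondegeneracy cannot be omitted, since \cite[Section~6]{SV} shows that uniformity can fail when a single ratio is a root of unity. Our last result makes \cite[Corollary~1.4]{SV} sharp for large $d$, and measures how far the orbit is from linear general position.

\begin{theorem}\label{thm:hyp}
After enlarging $d_0(n)$, the following hold.

\textup{(a)} If $d\ge d_0(n)$ and $P$ is nondegenerate, then every hyperplane contains at most $2n$ points of $\calO_\phi(P)$.

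\textup{(b)} If $d\ge d_0(n)$ and $P$ is independent, then one can delete at most $2n-1$ points from $\calO_\phi(P)$ so that any $n+1$ of the remaining points span $\PP^n$.

\textup{(c)} For every $d\ge2$ there is a nondegenerate $P$ whose orbit has $2n$ points on a hyperplane, and an independent $P$ whose orbit has $2n-1$ points on a hyperplane.
\end{theorem}

Thus (a) is optimal, and in (b) at least $n-1$ deletions may be needed. We do not compute $d_0(n)$, and we have not been able to decide whether a bound $\exp(O(\sqrt n))$ holds for $2\le d<d_0(n)$. Nor do we settle Conjecture~\ref{conj:SV} for other morphisms.

Here is an outline of the proof of Theorem~\ref{thm:main}(a). From a sequence of counterexamples with $d\to\infty$ we form a limit configuration of finitely many orbit points over an ultrapower of $\Qbar$. We prove that its coordinates fall short of being algebraically independent by at most $2n-1$. To do so we sort them by the order of magnitude of their heights. Zhang's theorem on small points handles the infinitesimal heights, the heights of order $1$ cost at most $n$, and an inequality of Vojta type shows that all infinite heights together cost at most $n-1$. Each super-spanned subspace then gives a linear relation among the differentials of the coordinates, and this relation is a tensor of rank one. These tensors span a space of dimension at most $2n-1$, and we count them using the generating function for partitions.

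\section{Related Work on Exceptional Subvarieties and Points on Tori}

Silverman and Viray expand determinants and apply the theorem of Evertse, Schlickewei, and Schmidt~\cite{ESS} to unit equations with as many as $(n+1)!$ terms. With the sharper estimate of Amoroso and Viada~\cite{AV}, this yields the bound $\exp\exp(O(n\log n))$. Schlickewei and Viola~\cite{ScV} had used unit equations to count vanishing generalized Vandermonde determinants. They assume only nondegeneracy, but they require all proper minors to be nonzero. In the opposite direction, a parameter count in \cite[Section~3]{SV} suggests that an orbit can super-span $n$ hyperplanes.

Our Diophantine argument uses the method of Vojta~\cite{Vo} and Faltings~\cite{Fa}. R\'emond~\cite{Re} proved an explicit Vojta inequality for a subvariety of a torus, and Dill~\cite{Di}, following R\'emond and Ange, proved one for products of different varieties with different heights. Proposition~\ref{prop:vojta} is a qualitative statement of this kind. We prove it directly, so that no hypothesis on subproducts has to be checked. The observation that Vojta's inequality applies to a point and its powers was used by Bays and Habegger~\cite{BH} for a curve; see \cite{AMZ,Bo} for related results. Theorem~\ref{thm:trdeg} below is a statement about unlikely intersections, and Zilber's conjecture~\cite{Zi} predicts it with $n$ in place of $2n-1$. This would change only the constant in Theorem~\ref{thm:main}(a).

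The quantitative Mordell--Lang theorem of~\cite{Re} counts points in a whole group of finite rank, and its bound is doubly exponential in the dimension. For Theorem~\ref{thm:alld} we use its ingredients separately, including the familiar device of controlling the height of a variety by interpolation. The saving comes from the sparseness of the powers of $d$, which makes only the logarithms of R\'emond's constants appear.

\section{Exceptional Linear Subspaces and Circuits}

\begin{definition}
A \emph{circuit} is a minimal linearly dependent set of at most $n+1$ points of $\PP^n$. Thus $\calL_{\phi,P}$ is the set of spans of the circuits in $\calO_\phi(P)$.
\end{definition}

\begin{remark}\label{rem:spec}
If $A\subset\CC$ is a finitely generated $\QQ$-algebra and $\Gamma\subset A^*$ is a finitely generated group, then some homomorphism $A\to\Qbar$ is injective on $\Gamma$; see~\cite{Ma}. Given finitely many iterates of $P$, apply this to the algebra generated by the $\alpha_j^{\pm1}$ and the inverses of the nonzero minors of the matrix of these iterates. We obtain an algebraic point whose corresponding iterates have the same dependent subsets, and which is independent or nondegenerate if $P$ is.
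\end{remark}

We first show that a configuration that is nearly generic has few exceptional subspaces.

\begin{proposition}\label{prop:count}
Let $K$ be a field of characteristic $0$, and let $x_e=(1,x_{e1},\ldots,x_{en})\in K^{n+1}$ for $e$ in a finite set $E$. Let $t\ge1$, and suppose that the $x_{ej}$ generate a field of transcendence degree at least $n\#E-t$ over $\QQ$. Then the circuits among the $x_e$ have at most $\exp(\pi\sqrt{2t/3})$ distinct spans.
\end{proposition}

\begin{proof}
Let $L\subsetneq K^{n+1}$ be the span of a circuit, and let $E_L=\{e:x_e\in L\}$, a set that determines $L$. Each $x_e$ in $L$ is a combination of the others in $L$. So a general relation $\sum c_{L,e}x_e=0$ supported on $E_L$ has support exactly $E_L$. A general linear form $\ell_L\ne0$ vanishing on $L$ satisfies $\ell_L(x_e)\ne0$ for all $e\notin E_L$.

Differentiate the relation in $\Omega_{K/\QQ}$ and apply $\ell_L$. The terms $\ell_L(x_e)\,dc_{L,e}$ vanish, leaving
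\[
  \sum_{e\in E}\sum_{j=1}^n c_{L,e}\,\ell_{L,j}\,dx_{ej}=0.
\]
The linear relations among the $dx_{ej}$ form a space of dimension at most $t$. Moreover, every tensor $\tau$ in the span of the $c_L\otimes\ell_L$ satisfies $\sum_{j=0}^n\tau_{ej}x_{ej}=0$ for each $e$, where $x_{e0}=1$, so it is determined by its entries with $j\ge1$. Hence the $c_L\otimes\ell_L$ span a space of dimension at most $t$.

For a nonempty family $\calA$ of such subspaces, let $t(\calA)$ and $b(\calA)$ be the dimensions of the spans of the $c_L\otimes\ell_L$ and of the $\ell_L$, for $L\in\calA$. Fix $0<z<1$ and put $w_b=\prod_{i=1}^{b-1}(1-z^i)^{-1}$. We prove by induction on $\#\calA$ that
\begin{equation}\label{eq:partition}
  \#\calA\le z^{-t(\calA)}w_{b(\calA)}.
\end{equation}
This is clear if $\#\calA=1$. Otherwise choose $e$ so that $\calA_1=\{L\in\calA:e\in E_L\}$ and $\calA_0=\calA\smallsetminus\calA_1$ are both nonempty, and let $b_1=b(\calA_1)$. The forms from $\calA_1$ vanish at $x_e$ and those from $\calA_0$ do not. Thus $b_1<b(\calA)$, and $w_{b_1}\le(1-z^{b_1})w_{b(\calA)}$. The linear map $c\otimes\ell\mapsto c_e\ell$ kills the tensors from $\calA_0$, and the images of those from $\calA_1$ span a space of dimension $b_1$. Thus $t(\calA_0)\le t(\calA)-b_1$. By induction,
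\[
  \#\calA_0+\#\calA_1\le z^{-t(\calA)}w_{b(\calA)}\bigl(z^{b_1}+(1-z^{b_1})\bigr),
\]
which is~\eqref{eq:partition}. For $z=e^{-s}$ we have $\log w_b\le\sum_{k\ge1}1/(k(e^{sk}-1))\le\pi^2/(6s)$. Taking $s=\pi/\sqrt{6t}$ finishes the proof.
\end{proof}

The lower bounds come from a lemma that lets us prescribe a piece of an orbit approximately. Call a complex matrix $y$ with columns $0,\ldots,n$ a \emph{pattern} if column $0$ consists of ones, while each column $j\ge1$ consists of entries of modulus $1$, then a \emph{pivot} $z_j^0$ with $0<|z_j^0|<1$ in some row $i(j)$, and then zeros. Let $y(z)$ be the matrix obtained by replacing the pivots with variables $z_1,\ldots,z_n$.

\begin{lemma}\label{lem:pattern}
Let $y$ be a pattern, and let $q\to\infty$ through powers of $d$. There are holomorphic functions $\alpha_j(z_j)$, depending on $q$ and defined on fixed discs about the $z_j^0$, such that $\alpha_j^{q^{i(j)}}=z_j$ and the matrix $(\alpha_j^{q^i})_{i,j}$, with $\alpha_0=1$, tends uniformly to $y(z)$.
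\end{lemma}

\begin{proof}
Start from $z_j$ and move up column $j$, taking a $q^{\text{th}}$ root at each step. Each root is within $O(1/q)$ of a constant of modulus $1$, so its branch can be chosen to lie within $O(1/q)$ of $y_{ij}$. The entries below the pivot are $z_j^q,z_j^{q^2},\ldots$, which tend to $0$.
\end{proof}

The rows of this matrix lie in the orbit of $P=[1,\alpha_1,\ldots,\alpha_n]$. Note also that $d\log\alpha_j$ is a positive real multiple of $d\log z_j$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
Let $k=\lfloor\sqrt{n/8}\rfloor$ and $s=4k$. Choose $\sigma$ so that at least $\binom sk/(ks)$ of the $k$-subsets of $\{1,\ldots,s\}$ have sum $\sigma$, and consider the $s$ vectors
\[
  (1,u,\ldots,u^{k-2},u^k)\in\CC^k,\qquad u=i-\sigma/k,\quad 1\le i\le s.
\]
Any $k-1$ of them are independent, $k$ of them are dependent exactly when their values of $u$ sum to $0$, and no hyperplane contains more than $k$. So their circuits span at least $\binom sk/(ks)$ hyperplanes. After a linear change of coordinates they are the columns of a $k$-by-$s$ matrix $M$ with $0<|M_{li}|<1$.

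Choose disjoint sets $J_1,\ldots,J_k\subset\{1,\ldots,n\}$, each divided into $s$ pairs, and put $\ell_l(x)=\sum_{j\in J_l}x_j$. The common kernel of the $\ell_l$ has a basis of $n+1-k$ vectors with entries $\pm1$ and with $x_0=1$. These are the first rows of our pattern, and we call them the core. Below them we place rows $v_1,\ldots,v_s$. With $\omega=e^{\pi\sqrt{-1}/3}$, the entries of $v_i$ in the $a^{\text{th}}$ pair of $J_l$ are
\[
  (0,0)\ \text{ if }a<i,\qquad(\omega M_{li},\bar\omega M_{li})\ \text{ if }a=i,\qquad(1,-1)\ \text{ if }a>i.
\]
In column $0$ we put ones, and in each unused column we put $1,\ldots,1,\frac12$.

For matrices near $y$, the span of the core is cut out by forms $\tilde\ell_l$ that depend holomorphically on the core and equal $\ell_l$ at $y$. On the matrix of Lemma~\ref{lem:pattern} we impose the $ks$ equations $\tilde\ell_l(v_i)=M_{li}$. They converge to the equations $z_j+z_{j'}=M_{li}$, one for each pair $\{j,j'\}$, which hold at $z^0$ and have independent differentials. So for large $q$ they define a complex manifold through a point near $z^0$, with conormal space close to the span of the covectors $\omega\,d\log z_j+\bar\omega\,d\log z_{j'}$. This span contains no nonzero real combination of the $d\log z_j$, and that is an open condition. Hence no nontrivial monomial in the $\alpha_j$ is constant on the manifold near this point. By Baire's theorem, the manifold contains a point for which $P$ is independent.

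For this $P$, the images of the $v_i$ modulo the core are the columns of $M$. Each of the circuits of $M$ found above, together with some of the core rows, therefore gives a circuit in the orbit, whose span maps onto the corresponding hyperplane. So
\[
  \#\calL_{\phi,P}\ge\frac1{4k^2}\binom{4k}k=\Bigl(\frac{256}{27}\Bigr)^{(1+o(1))\sqrt{n/8}},
\]
and $(256/27)^{1/\sqrt8}>2.2$.
\end{proof}

\section{Exceptional Linear Subspaces for the $d$-Power Map with $d$ Large}\label{sec:large}

Fix a nonprincipal ultrafilter on a countable set of indices $\nu$. Let $K$, ${}^*\NN$, ${}^*\ZZ$, ${}^*\QQ$, ${}^*\RR$ be the ultrapowers of $\Qbar$, $\NN$, $\ZZ$, $\QQ$, $\RR$. The field $K$ is uncountable and algebraically closed. A variety over $K$ is represented by a sequence of varieties of bounded degree over $\Qbar$, and properties such as irreducibility, dimension, and generic finiteness hold over $K$ if and only if they hold for almost all $\nu$. Finite sets and exponents of monomials are the ordinary ones unless we say otherwise.

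The absolute logarithmic Weil height gives a map $h:K\to{}^*\RR$. The height of a point of a torus is the largest height of its coordinates, and the height of a polynomial is the projective height of its coefficients. We write $A=O(B)$ if $A\le cB$ for some real $c$, and $A=o(B)$ if this holds for every real $c>0$. We write $A\asymp B$ if $A=O(B)$ and $B=O(A)$. Put
\[
  \mu=\{z\in K^*:h(z)=0\},\qquad K_H=\{z\in K:h(z)=o(H)\}\quad\text{for $H$ infinite}.
\]
Then $K^*/\mu$ is a ${}^*\QQ$-vector space, and $K_H$ is an algebraically closed field containing $\mu$. The \emph{locus} of a point over $K_H$ is the smallest subvariety defined over $K_H$ that contains it. The goal of this section is the following result.

\begin{theorem}\label{thm:trdeg}
Let $d\in{}^*\NN$ be infinite, let $\alpha_1,\ldots,\alpha_n\in K^*$ be multiplicatively independent for almost all $\nu$, and let $E\subset{}^*\NN$ be finite. Then
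\[
  \trdeg_\QQ\QQ\bigl(\alpha_j^{d^m}:m\in E,\ 1\le j\le n\bigr)\ge n\#E-(2n-1).
\]
\end{theorem}

We begin with elements of small height.

\begin{lemma}\label{lem:small}
Suppose that $\sum c_l\gamma_l=0$, where $c_l\in\QQ$ and the $\gamma_l\in K^*$ have height $o(1)$. Then the subsum over each class modulo $\mu$ vanishes.
\end{lemma}

\begin{proof}
By Zhang's theorem~\cite{Zh}, all points of sufficiently small height on a subvariety of a torus over $\Qbar$ lie in finitely many torsion cosets contained in that subvariety. So $(\gamma_l)$ lies in a torsion coset $\zeta T$ on which $\sum c_lX_l$ vanishes identically. Group the coordinates $X_l$ by their restrictions to $T$. Each group has sum zero, by independence of characters, and the $\gamma_l$ in one group agree modulo $\mu$.
\end{proof}

For elements of large height we need three published results.

\begin{theorem}\label{thm:tools}
\textup{(a) (Sturmfels--Tevelev \cite[Theorem~1.1]{ST})} Let $Y\subset\Gm^k$ be irreducible of dimension $s$, and let $\chi:\Gm^k\to\Gm^s$ be the homomorphism with matrix $A$. The degree of $\chi|_Y$, taken to be $0$ if $\chi|_Y$ is not dominant, equals
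\[
  \sum m_v\,[\ZZ^s:A(\Lambda_v)].
\]
The sum is over the points $v$ of the tropical fan $\Trop(Y)$ lying over a generic point of $\RR^s$, and $m_v$ and $\Lambda_v$ are the multiplicity and the tangent lattice of the fan at $v$.

\textup{(b) (Absolute Siegel lemma \cite{Zh}, \cite[Lemme~4.7]{DP})} A nonzero subspace $\calW\subset\Qbar^k$ contains a nonzero vector of projective height at most $h(\calW)/\dim\calW+\log\dim\calW+1$, where $h(\calW)$ is the Euclidean height of its Pl\"ucker vector.

\textup{(c) (Product theorem \cite{Fa,Ev})} Given $s_1,\ldots,s_m\ge1$ and $\delta>0$, there is a constant $C$ with the following property. Let $\Phi\ne0$ be a polynomial over $\Qbar$ in blocks $t_1,\ldots,t_m$ of $s_1,\ldots,s_m$ variables, of degree at most $e_i$ in $t_i$, where $e_i\ge Ce_{i+1}$. Suppose that all Taylor coefficients of $\Phi$ at an algebraic point $(\xi_1,\ldots,\xi_m)$ with multi-index satisfying $\sum|\kappa_i|/e_i<\delta$ vanish. Then for some $i$ there is a polynomial $U\ne0$ over $\Qbar$ with
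\[
  U(\xi_i)=0,\qquad\deg U\le C,\qquad e_ih(U)\le C(h(\Phi)+e_1).
\]
\end{theorem}

For subvarieties $Y_1,\ldots,Y_m$ of a torus $G$, the \emph{difference map} is
\[
  Y_1\times\cdots\times Y_m\longrightarrow G^{m-1},\qquad(y_i)\longmapsto(y_1/y_m,\ldots,y_{m-1}/y_m).
\]

\begin{proposition}\label{prop:vojta}
Let $x_1,\ldots,x_m\in\Gm^\rho(K)$ satisfy $x_i^{a_i}=x_m$ with $a_i\in{}^*\NN$. Put $H_i=h(x_i)$, and suppose that $H_1$ is infinite and $H_i=o(H_{i+1})$. Let $Y_i$ be the locus of $x_i$ over $K_{H_i}$. Then the difference map on $Y=\prod Y_i$ is not generically finite onto its image.
\end{proposition}

\begin{proof}
Suppose that it is. Since $x_i$ is not defined over $K_{H_i}$, each $s_i=\dim Y_i$ is positive, and so $m\ge2$. Put $s=\sum s_i$, $x=(x_1,\ldots,x_m)$, and $H=H_m=a_iH_i$.

Among the coordinates $X_{ij}$ on $Y_i$ choose a transcendence basis $t_i$. Over $K_{H_i}$ we fix the following data:
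\begin{itemize}
\item irreducible polynomials $B_{ij}$ with $B_{ij}(t_i,X_{ij})=0$ on $Y_i$;
\item a nonzero polynomial $\Delta_i(t_i)$ such that $K_{H_i}[Y_i][\Delta_i^{-1}]$ is finite, free, and \'etale over $K_{H_i}[t_i,\Delta_i^{-1}]$;
\item the matrices of multiplication by the $X_{ij}^{\pm1}$ in a basis of this free module.
\end{itemize}
As $x_i$ is a generic point of $Y_i$, neither $\Delta_i$ nor the derivative of $B_{ij}$ in its last variable vanishes at $x_i$. Choose an infinitesimal $\eps>0$ such that $\eps H_1\ge1$ and all coefficients in the data for $Y_i$ have height at most $\eps H_i$. In particular $a_i\le\eps H$. We now argue over $\Qbar$ for almost all $\nu$, with implied constants independent of $\nu$.

\emph{Step 1. An algebraic relation.} Choose $s$ of the functions $X_{ij}/X_{mj}$ that are algebraically independent on $Y$. Call them $f^0=(f_1^0,\ldots,f_s^0)$, and let $f=(f_1,\ldots,f_s)$ be the corresponding functions $X_{ij}^{a_i}/X_{mj}$. Let $g$ be a coordinate $X_{mj}$ of largest height at $x$. Thus
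\[
  f_1(x)=\cdots=f_s(x)=1,\qquad h(g(x))=H.
\]
The map $[a]:(y_i)\mapsto(y_i^{a_i})$ pulls $f^0$ back to $f$ and $g$ back to $g$. On $\Trop(Y)=\prod\Trop(Y_i)$ it preserves each product of maximal cones, and it acts on the lattice of such a product with determinant $\prod a_i^{s_i}$. By Theorem~\ref{thm:tools}(a), composing with $[a]$ multiplies the degree on $Y$ of every homomorphism to $\Gm^s$ by this same number.

In particular the $f_l$ are algebraically independent on $Y$. Let $R$ be the irreducible polynomial with $R(f,g)=0$ on $Y$. Write $D_l$ for its degree in the $l^{\text{th}}$ variable and $D_0\ge1$ for its degree in the last variable. Then $D_l/D_0$ is the degree of the map obtained from $f$ by replacing $f_l$ with $g$, divided by the degree of $f$. This ratio is the same for $f^0$ as for $f$. So there is an integer $c\ge1$, independent of $\nu$, with $D_l\le cD_0$ for all $l$.

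\emph{Step 2. The auxiliary function.} Choose a multiple $r$ of $2sc$ with $r\ge D_0/\eps$, so that $r>D_l$ for all $l$, and put $e=r/(2sc)$. Let $\calV$ be the space of polynomials of degree less than $r$ in each of the first $s$ variables and less than $D_0$ in the last. It has dimension $D_0r^s$ and contains no nonzero multiple of $R$. If we allow degree less than $D_0+e$ in the last variable, then the dimension modulo $R$ is at most
\[
  (D_0+e)r^s-e\prod_{l=1}^s(r-D_l)\le D_0r^s+er^{s-1}\sum_{l=1}^sD_l\le\tfrac32\dim\calV.
\]
Hence the space
\[
  \calW=\{(Q_0,Q_1)\in\calV^2:Q_1(f,g)=g^eQ_0(f,g)\text{ on }Y\}
\]
has dimension at least $\frac12\dim\calV$.

Consider the points $y\in Y$ at which all the $t_i$ are tuples of roots of unity and no $B_{ij}(t_i,\cdot)$ is the zero polynomial. They are Zariski dense. They satisfy $h(y_i)=O(\eps H_i)$, so $f_l(y)$ and $g(y)$ have height $O(\eps H)$. Evaluation at these points cuts out $\calW$ by linear forms of height $O(\eps rH)$, and therefore $h(\calW)=O(\eps rH\dim\calV)$. By Theorem~\ref{thm:tools}(b), there is a nonzero $Q=(Q_0,Q_1)\in\calW$ with $h(Q)=O(\eps rH)$. The functions $F_b=Q_b(f,g)$, for $b=0,1$, are nonzero on $Y$, and $F_1=g^eF_0$.

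\emph{Step 3. The order of vanishing at $x$.} Expand functions on $Y$ in the local parameters $\tau_i=t_i-t_i(x)$. The equation $B_{ij}=0$ shows that $w_{ij}=X_{ij}/x_{ij}-1$ satisfies
\[
  w_{ij}=G_{ij}(\tau_i,w_{ij}),
\]
where $G_{ij}$ is a polynomial of bounded degree, with coefficients of height $O(H_i)$, that lies in the ideal $(\tau_i,w_{ij}^2)$. For a place $v$ of a number field containing all the data, let $A_{iv}$ be the maximum of $1$ and the absolute values of the coefficients of the $G_{ij}$, over all $j$. Put $R_{iv}=c_v^2A_{iv}^2$, where $c_v=1$ for finite $v$ and $c_v$ is a large constant for infinite $v$. Give a series $\sum b_\kappa\tau^\kappa$ the norm
\[
  \sum_\kappa|b_\kappa|_v\prod_iR_{iv}^{-|\kappa_i|},
\]
with the sum replaced by a supremum for finite $v$. The map $w\mapsto G_{ij}(\tau_i,w)$ preserves the ball of radius $1/(c_vA_{iv})$, and $w_{ij}$ is the formal limit of the iterates of $0$. So $w_{ij}$ lies in this ball. It follows that $(1+w_{ij})^{\pm1}$ has norm at most $1$ for finite $v$ and at most $2$ for infinite $v$.

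Each monomial in $f,g$ that occurs in $F_b$ equals $g(x)^k$, with $0\le k<D_0$, times a product of $O(ra_1)$ factors $(1+w_{ij})^{\pm1}$. The coefficient of $\tau^\kappa$ in $F_b$ therefore has absolute value at most
\begin{equation}\label{eq:taylor}
  |Q|_v\max(1,|g(x)|_v)^{D_0}\prod_iR_{iv}^{|\kappa_i|},
\end{equation}
multiplied by $2^{O(ra_1)}$ if $v$ is infinite. Here $|Q|_v$ is the largest absolute value of a coefficient of $Q$.

Put $\wt\kappa=\sum|\kappa_i|/a_i$, and choose $\kappa$ of least weight such that $\tau^\kappa$ occurs in $F_0$. The ratio of the coefficients of $\tau^\kappa$ in $F_1$ and $F_0$ is then $g(x)^e$. Summing the logarithm of~\eqref{eq:taylor} over all places gives
\[
  eH\le h(Q)+D_0H+O(ra_1)+O\Bigl(\sum|\kappa_i|H_i\Bigr)=O(\eps rH)+O(H\wt\kappa).
\]
Since $e=r/(2sc)$ and $\eps$ is infinitesimal, we get $\wt\kappa\ge\delta r$ with $\delta>0$ independent of $\nu$.

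\emph{Step 4. The contradiction.} Take the norm of $F_0$ down to $\Qbar(t_1,\ldots,t_m)$. This is the determinant, of bounded size, obtained by substituting the multiplication matrices into a Laurent polynomial whose exponents in the $i^{\text{th}}$ block are $O(ra_i)$. Multiplying by $\prod\Delta_i^{O(ra_i)}$ gives a nonzero polynomial $\Phi$. Its degree in $t_i$ is at most $e_i=c'ra_i$ for a constant integer $c'$. Estimating with the Gauss norm at finite places and the $\ell^1$-norm at infinite places gives
\[
  h(\Phi)=O\Bigl(h(Q)+\sum_ira_i\,\eps H_i\Bigr)=O(\eps rH).
\]
By Cayley--Hamilton, $F_0$ divides $\Phi$ in the local ring at $x$. So the expansion of $\Phi$ has no term of weight less than $\delta r$. The ratios $e_i/e_{i+1}$ are infinite, so Theorem~\ref{thm:tools}(c) applies. For some $i$, which we may take to be independent of $\nu$, it gives a nonzero polynomial of bounded degree and height $O(\eps H_i)$ that vanishes at $t_i(x)$. After one coefficient is scaled to $1$, these polynomials define a polynomial over $K_{H_i}$. But $t_i(x)$ is algebraically independent over $K_{H_i}$.
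\end{proof}

The next lemma converts this into a statement about dimensions. Its proof is a version of the tangent space argument used for sums of subvarieties of abelian varieties.

\begin{lemma}\label{lem:quotient}
Let $Y_1,\ldots,Y_m$ be irreducible subvarieties of a torus $G$ over $K$, and suppose that $\sum\codim Y_i\ge\dim G\ge1$. Then there is a quotient torus $\pi:G\to G'$ of positive dimension such that the difference map on $\prod\overline{\pi(Y_i)}$ is generically finite onto its image.
\end{lemma}

\begin{proof}
If the difference map on $Y=\prod Y_i$ is dominant, then it is generically finite by a dimension count. Otherwise the closure $Z$ of the image of
\[
  \psi:G\times Y\longrightarrow G^m,\qquad(g,y)\longmapsto(gy_1,\ldots,gy_m),
\]
is a proper subvariety. Let $T$ be the largest subtorus of $G$ such that $T^m$ stabilizes $Z$. Then $T\ne G$. Passing to $G/T$, it suffices to show that if $T$ is trivial, then $\psi$ is generically finite.

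Suppose that it is not, and let $z$ be a smooth point of $Z$ in the image of $\psi$. There is an irreducible curve $C\subset G$ such that $g^{-1}z_i\in Y_i$ for all $g\in C$ and all $i$. Fix $g\in C$ and $i$. As $g'$ runs over $C$, the point obtained from $z$ by replacing $z_i$ with $gg'^{-1}z_i$ stays in $\psi(\{g\}\times Y)\subset Z$. Identify all tangent spaces of $G$ with $\Lie G$. We see that the tangent space of $Z$ at $z$ contains, in each of the $m$ factors, the tangent line to $C$ at every smooth point.

These lines span $\Lie T_z$, where $T_z\ne1$ is the smallest subtorus having a coset that contains $C$. Indeed, functions on $C$ that are multiplicatively independent modulo constants have linearly independent logarithmic differentials, as one sees from their residues. There are countably many subtori and $K$ is uncountable, so one subtorus $T'\ne1$ equals $T_z$ for a Zariski dense set of $z$. Then $(\Lie T')^m$ is tangent to $Z$ at every smooth point. In characteristic $0$ this means that $T'^m$ stabilizes $Z$, a contradiction.
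\end{proof}

\begin{corollary}\label{cor:codim}
Let $d\in{}^*\NN$ be infinite, let $\rho\ge1$, and let $\beta\in\Gm^\rho(K)$ and $\eta>0$ satisfy $h(\beta^u)\asymp\eta$ for all nonzero $u\in\ZZ^\rho$. Let $E\subset{}^*\NN$ be a finite set such that $d^m\eta$ is infinite for all $m\in E$. Then
\[
  \sum_{m\in E}\Bigl(\rho-\trdeg_{K_{d^m\eta}}K_{d^m\eta}\bigl(\beta^{d^m}\bigr)\Bigr)\le\rho-1.
\]
\end{corollary}

\begin{proof}
Otherwise Lemma~\ref{lem:quotient} applies to the loci of the $\beta^{d^m}$. The points $\pi(\beta)^{d^m}$ have heights $\asymp d^m\eta$, and their loci are the closures of the images under $\pi$. This contradicts Proposition~\ref{prop:vojta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trdeg}]
Let $A\subset{}^*\QQ$ be the ring generated by $\QQ$ and all $d^m$ with $m\in{}^*\ZZ$, and let $M\subset K^*/\mu$ be the $A$-module generated by $\alpha_1,\ldots,\alpha_n$. For $H>0$ in ${}^*\RR$, define the $\QQ$-vector space
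\[
  M_H=\{\gamma\in M:h(\gamma)=O(H)\}\big/\{\gamma\in M:h(\gamma)=o(H)\}.
\]
Raising to the power $d^m$ is an isomorphism $M_H\to M_{d^mH}$. Call $H$ and $H'$ \emph{equivalent} if $H'\asymp d^mH$ for some $m\in{}^*\ZZ$. We claim that
\begin{equation}\label{eq:graded}
  \sum_a\dim M_{H_a}\le n\qquad\text{if the $H_a$ are pairwise inequivalent.}
\end{equation}
If not, lift linearly independent elements of the $M_{H_a}$ to $n+1$ elements of $M$. They satisfy a nontrivial relation over the domain $A$. Every nonzero element of $A$ has the form $(c+o(1))d^m$ with $c\in\QQ^*$. The terms of the relation whose heights have the largest order of magnitude therefore share the same $a$ and the same $m$. They give a nontrivial relation in $M_{H_a}$, which proves~\eqref{eq:graded}.

For infinite $H$, let $\delta(H)$ be $\dim M_H$ minus the transcendence degree over $K_H$ of a lift to $K^*$ of a basis of $M_H$. Any two such lifts have the same algebraic closure over $K_H$, so $\delta(H)$ is well defined. Consider finitely many infinite $H$ of distinct orders of magnitude. By Corollary~\ref{cor:codim}, those in one equivalence class with $M_H\ne0$ contribute at most $\dim M_H-1$ to $\sum\delta(H)$. So~\eqref{eq:graded} gives $\sum\delta(H)\le n-1$.

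The numbers $d^m$ with $m\in E$ are linearly independent over $\QQ$, since $d$ is infinite. Hence the $\alpha_j^{d^m}$ span a $\QQ$-subspace of $M$ of dimension $n\#E$. Choose a basis of it, consisting of monomials in the $\alpha_j^{d^m}$, that is adapted to the chain of subspaces $\{h=O(H)\}$. The basis elements of height $\asymp H$ are then independent in $M_H$. Adjoin the basis elements to $\QQ$ in order of increasing height. Those of height $o(1)$ are algebraically independent by Lemma~\ref{lem:small}. There are at most $n$ of height $\asymp1$, by~\eqref{eq:graded}. For infinite $H$, the elements of height $o(H)$ lie in $K_H$, so the elements of height $\asymp H$ raise the transcendence degree by at least their number minus $\delta(H)$. The total loss is at most $n+(n-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
Let $b$ be the least integer greater than $\exp(2\pi\sqrt{n/3})$. Suppose that there are $d_\nu\to\infty$ and independent points $P_\nu$ whose orbits contain $b$ circuits with distinct spans. These circuits involve a set $E_\nu$ of at most $b(n+1)$ iterates. By Remark~\ref{rem:spec} we may take $P_\nu$ to be algebraic. In the ultrapower we obtain a finite configuration with $b$ circuits having distinct spans. By Theorem~\ref{thm:trdeg}, Proposition~\ref{prop:count} applies to it with $t=2n-1$, and this contradicts the choice of $b$.
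\end{proof}

\section{The largest size of the intersection $\calO_\phi(P)\cap L$}

We keep the notation of Section~\ref{sec:large} and prove the three parts of Theorem~\ref{thm:hyp} in turn.

\begin{proof}[Proof of Theorem~\ref{thm:hyp}\textup{(a)}]
Specializing and passing to the ultrapower as before, it suffices to prove the following. Let $d$ be infinite, let $\alpha_1,\ldots,\alpha_N\in K^*$ be distinct modulo $\mu$, and let $c\in K^N$ be nonzero. Then any finite set $E\subset{}^*\NN$ of solutions of
\begin{equation}\label{eq:hyp}
  c_1\alpha_1^{d^m}+\cdots+c_N\alpha_N^{d^m}=0
\end{equation}
has at most $2N-2$ elements. We use induction on $N$, the case $N=1$ being clear. We may assume that all $c_j\ne0$ and that $\alpha_1=1$. Put $x_m=(\alpha_j^{d^m})_j$ and $\eta=\max h(\alpha_j)>0$.

Let $\Gamma$ be the group generated by the $\alpha_j$, and let $\Gamma'$ be its subgroup of elements of height $o(\eta)$. The classes of the $\alpha_j$ modulo $\Gamma'$ partition the indices into sets $J_1,\ldots,J_b$ with $b\ge2$. The group $\Gamma/\Gamma'$ is free of some rank $\rho$ with $1\le\rho\le b-1$. Let $\beta\in\Gamma^\rho$ lift a basis.

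Since the $x_m$ with $m\in E$ lie in a hyperplane, at most $N-1$ of them are outside the span of the earlier ones. Consider any other $m\in E$. Let $L\ni x_m$ be the span of the earlier points, and put $H=d^m\eta$.

First suppose that $H=o(1)$. Then some square minor $\det(\alpha_j^{d^{m_i}})$, with distinct $m_i\le m$, vanishes. For each $\nu$ choose a homomorphism $w:\Qbar^*\to\QQ$ that separates the $\alpha_j$. By the rearrangement inequality, exactly one term of the determinant has the largest value of $w$. This term is alone in its class modulo $\mu$, contrary to Lemma~\ref{lem:small}. So this case does not occur.

There is at most one $m$ with $H\asymp1$. By Corollary~\ref{cor:codim}, there are at most $\rho-1$ values of $m$ for which $H$ is infinite and the coordinates of $\beta^{d^m}$ are algebraically dependent over $K_H$.

For the remaining $m$, write $x_m=\sum_{a=1}^b(\beta^{d^m})^{u_a}y_a$, where the $u_a\in\ZZ^\rho$ are distinct and $y_a\in K_H^N$ is supported on $J_a$. The space $L$ is defined over $K_H$, and the monomials $(\beta^{d^m})^{u_a}$ are linearly independent over $K_H$. So every $y_a$ lies in $L$, and the subsum of~\eqref{eq:hyp} over each $J_a$ vanishes. By induction there are at most $2\min_a(\#J_a-1)\le N-b$ such $m$. Altogether
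\[
  \#E\le(N-1)+1+(\rho-1)+(N-b)\le2N-2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}\textup{(b)}]
Delete each point of the orbit that is the last member of some circuit. No circuit remains. Suppose that for arbitrarily large $d$ there is an independent $P$ for which at least $2n$ points are deleted. Choose $2n$ of them, together with one circuit for each, and pass to the ultrapower. Each of these $2n$ points lies in a proper subspace spanned by earlier points. So when the points are adjoined in order, it adds at most $n-1$ to the transcendence degree. This contradicts Theorem~\ref{thm:trdeg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}\textup{(c)}]
Let $L$ be the hyperplane $\frac12x_0+x_1+\cdots+x_n=0$. Since $n\ge2$, it contains a vector with $x_0=1$ and all $|x_j|=1$. The entries $x_1,\ldots,x_n$ are not all equal, so permuting them gives a spanning set of $L$. Take a basis from this set as the first $n$ rows of a pattern. Follow it by the rows $v_n,v_{n-1},\ldots,v_1$, where
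\[
  v_j=\bigl(1,-1,\ldots,(-1)^{j-1},\tfrac12(-1)^j,0,\ldots,0\bigr)\in L.
\]
For $y(z)$, the determinant of the first $n$ rows and $v_j$ is a nonzero multiple of $z_j-z_j^0$. So for large $q$ the corresponding $n$ determinants of the matrix in Lemma~\ref{lem:pattern} have a common zero near $z^0$. There all $2n$ rows lie in a hyperplane. The numbers $\log|\alpha_j|=q^{-i(j)}\log|z_j|$ are distinct and nonzero, so $P$ is nondegenerate.

To obtain an independent point, delete one of the first $n$ rows, chosen so that the others together with $v_n$ still span $L$. Perturb the entries of modulus $1$ in columns $1,\ldots,n$ along the unit circle so that they become algebraically independent. Let $c_0,\ldots,c_n$ be the signed maximal minors of the new first $n$ rows of $y(z)$. Then $c_0,\ldots,c_{n-1}$ are linear polynomials in $z_n$ with distinct nonzero roots. The other $n-1$ rows lie in the span of the first $n$ when
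\[
  z_j=-\frac1{c_j(z_n)}\sum_{l<j}c_l(z_n)v_{jl},\qquad1\le j<n,
\]
and this curve passes close to $z^0$. At the root of $c_j$ the function $z_j$ has a pole, while the other $z_l$ are finite and nonzero. Hence $d\log z_1,\ldots,d\log z_n$ are linearly independent on the curve. By the implicit function theorem, for large $q$ the corresponding equations for the matrix of Lemma~\ref{lem:pattern} define a nearby analytic disc, parametrized by $z_n$, on which these forms are still linearly independent. No nontrivial monomial in the $\alpha_j$ is constant on the disc, so $P$ is independent at all but countably many of its points.
\end{proof}

\section{Arbitrary degrees and orbits that need not be Zariski dense}

In this section we prove Theorem~\ref{thm:alld}. In fact we bound the number of circuits. Call a quantity \emph{moderate} if it is at most $\exp(n^{O(1)})$, with an absolute implied constant.

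For $y\in\Gm^l(\Qbar)$ put $|y|=\sum h(y_j)$, which extends to a norm on $\Gm^l(\Qbar)\otimes\RR$. The \emph{direction} of $y$ is $y/|y|$ in this vector space. For $X\subset\Gm^l$, let $X^\circ$ be the complement in $X$ of all positive-dimensional cosets contained in $X$. We use the following weakened forms of known explicit results.

\begin{theorem}\label{thm:explicit}
There is an absolute constant $c$ with the following properties. Let $l,\delta\ge1$, and put $\theta=(2\delta)^{(2l)^c}$ and $R=(2\delta)^{\exp((2l)^c)}$.

\textup{(a) (Amoroso--Viada \cite{AV})} If $X\subset\Gm^l$ is defined over $\Qbar$ by polynomials of degree at most $\delta$, then $X^\circ$ has at most $\theta$ points with $|y|\le1/\theta$.

\textup{(b) (B\'ezout and arithmetic B\'ezout; see \cite{KPS})} The degrees of the irreducible components of such an $X$ sum to at most $\delta^l$. If the polynomials have height at most $B$, then each component has height at most $\theta(B+1)$.

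\textup{(c) (R\'emond \cite[Th\'eor\`eme~3.1]{Re})} Let $X\subset\Gm^l$ be irreducible of dimension $m-1\ge1$ and degree at most $\delta^l$. There are no points $y_1,\ldots,y_m\in X^\circ(\Qbar)$ whose directions are pairwise within $1/R$ and which satisfy $|y_1|\ge R\max(1,h(X))$ and $|y_{i+1}|\ge R|y_i|$.
\end{theorem}

\begin{lemma}\label{lem:ray}
Let $l\le(n+1)^2$, and let $X\subset\Gm^l$ be defined over $\Qbar$ by polynomials of degree at most $\delta$, where $\delta$ is moderate. Let $y_1,\ldots,y_p\in X^\circ(\Qbar)$ have directions pairwise within $1/R$, and suppose that $|y_{i+1}|\ge\frac32|y_i|>0$. Then $p$ is moderate.
\end{lemma}

\begin{proof}
Both $\theta$ and $\log R$ are moderate. By Theorem~\ref{thm:explicit}(a) and the growth condition, moderately many of the points have $|y_i|<1$, and we discard them. Let $I_a$ be the space of polynomials of degree at most $\delta$ that vanish at $y_1,\ldots,y_a$. These spaces decrease and have moderate dimension. So it suffices to bound the length of a run $I_a=I_{a+1}=\cdots=I_b$.

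The space $I_a$ contains the equations of $X$, and by Cramer's rule it has a basis of height at most a moderate multiple of $|y_a|$. By Theorem~\ref{thm:explicit}(b), the points $y_a,\ldots,y_b$ lie on at most $\delta^l$ irreducible varieties $X'\subset X$ of degree at most $\delta^l$ and height at most $B|y_a|$, with $B\ge1$ moderate. Note that $X'\cap X^\circ\subset X'^\circ$. Choose a moderate integer $g$ with $(3/2)^{g-1}\ge RB$. If some $X'$ contained $g(l+1)$ of the points, then taking every $g^{\text{th}}$ one would contradict Theorem~\ref{thm:explicit}(c).
\end{proof}

\begin{lemma}\label{lem:lacunary}
Let $c_1,\ldots,c_p$ lie in a real vector space with a seminorm, and let $R\ge2$. There is a set $\calC$ of at most $(4p^2\log_2(pR))^p$ vectors such that every sum $\sum d^{m_i}c_i$ with $m_i\in\ZZ$ can be written as
\[
  d^{m_i}(c+c'),\qquad c\in\calC,\quad\|c'\|\le\|c\|/R,
\]
for some $i$.
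\end{lemma}

\begin{proof}
If the seminorm of one term $d^{m_i}c_i$ is at least $pR$ times that of every other term, take $c=c_i$. Otherwise two terms have nonzero seminorms within a factor $pR$ of each other. For given indices $i,j$, this leaves at most $2\log_2(pR)+1$ values of $m_j-m_i$. For each of them, replace $c_i$ and $c_j$ by the single vector $c_i+d^{m_j-m_i}c_j$, and use induction on $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alld}]
Fix $s\le n+1$ and a finite family of circuits of size $s$. We show that its cardinality is moderate. By Remark~\ref{rem:spec} we may assume that $P$ is algebraic. We record a circuit as a vector $k=(d^{m_1},\ldots,d^{m_s})$ with $m_1<\cdots<m_s$. For $v\in\ZZ^s$ put $A_v=(\alpha_j^{v_i})_{i,j}\in\Gm^{s(n+1)}(\Qbar)$. All $s$-by-$s$ minors of $A_k$ vanish.

\emph{Step 1. A quotient torus.} The terms of these minors are monomials with exponent vectors in $\ZZ^{s(n+1)}$. Call a lattice $\Lambda$ \emph{special} if it is the saturation of a lattice generated by some differences of two exponent vectors from the same minor. At most $(n+1)^2$ differences are needed, so there are moderately many special lattices. Call a special $\Lambda$ \emph{admissible} for $k$ if, in each minor of $A_k$, the terms with exponent in any one coset of $\Lambda$ sum to zero. The largest special lattice is admissible. Choose a minimal admissible lattice for each $k$. We may assume that it is the same lattice $\Lambda$ for the whole family.

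Let $l\ge1$ be the rank of $\Lambda$. Since $\Lambda$ contains $l$ independent vectors of length at most $\sqrt{2s}$, it has a basis of vectors of length at most $l\sqrt{2s}$. This basis gives a homomorphism to $\Gm^l$, and we write $\pi(v)$ for the image of $A_v$. Divide each partial sum over a coset of $\Lambda$ by one of its monomials. The resulting equations define a variety $X\subset\Gm^l$, and by Cramer's rule they have moderate degree.

We have $\pi(k)\in X^\circ$ for every $k$ in the family. Indeed, suppose that $X$ contains the translate by $\pi(k)$ of a one-parameter subgroup, given by a nonzero map $\lambda:\Lambda\to\ZZ$. Then each partial sum splits into vanishing pieces according to the values of $\lambda$. The differences within the pieces define an admissible lattice contained in $\ker\lambda$, contrary to minimality.

\emph{Step 2. A sunflower.} By the Erd\H{o}s--Rado lemma~\cite{ER}, among more than $s!(p-1)^s$ sets of size $s$ there are $p$ whose pairwise intersections all coincide. Apply this to the sets $\{(i,k_i):1\le i\le s\}$. It therefore suffices to give a moderate bound for the size $p$ of a family with the following property: for some nonempty $B\subset\{1,\ldots,s\}$, the coordinates $k_i$ are pairwise distinct across the family when $i\in B$, and constant when $i\notin B$. Let $k_B$ be obtained from $k$ by setting the coordinates outside $B$ equal to $0$. Extend $\|v\|=|\pi(v)|$ to a seminorm on $\RR^s$.

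\emph{Step 3. We have $\|k_B\|>0$.} Suppose instead that $\pi(k_B)$ is torsion. Since $P$ is nondegenerate, there is a homomorphism $w$ from the group generated by the $\alpha_j$ to $\ZZ$ such that the $w_j=w(\alpha_j)$ are distinct. Then $\sum_{i\in B}\sum_ju_{ij}k_iw_j=0$ for all $u\in\Lambda$. For $i\in B$, multiply the $(i,j)$ entry of $A_k$ by $T^{k_iw_j}$, where $T$ is a variable. This multiplies each partial sum by a power of $T$, so the new matrix still has rank less than $s$.

The rows outside $B$ form a proper subset of a circuit, so they are independent. Let $\bar e_0,\ldots,\bar e_n$ be the images of the standard basis vectors modulo their span. The images of the rows in $B$ are dependent, that is,
\begin{equation}\label{eq:wedge}
  \sum_{\iota:B\to\{0,\ldots,n\}}\Bigl(\prod_{i\in B}\alpha_{\iota(i)}^{k_i}\Bigr)\,T^{\sum_{i\in B}k_iw_{\iota(i)}}\bigwedge_{i\in B}\bar e_{\iota(i)}=0.
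\end{equation}
Choose $\#B$ independent vectors $\bar e_j$ greedily, each time taking $w_j$ as large as possible. By the exchange property (Gale's theorem on greedy bases), the $a^{\text{th}}$ largest weight in this set is at least the $a^{\text{th}}$ largest weight in any other independent set of the same size, for every $a$. The $k_i$ are positive and distinct, and the $w_j$ are distinct. So by the rearrangement inequality, exactly one nonzero term of~\eqref{eq:wedge} has the largest exponent of $T$. This is a contradiction.

\emph{Step 4. Counting pairs.} Let $R$ be the constant of Theorem~\ref{thm:explicit} for $X$. Apply Lemma~\ref{lem:lacunary}, with $10R$ in place of $R$, to the standard basis vectors indexed by $B$ and their negatives. We get a set $\calC$ of moderate size, which we enlarge so that $\calC=-\calC$. Any two members of the family can then be named $k$ and $k'$ in such a way that
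\[
  k'-k=k'_i(c+c'),\qquad i\in B,\quad c\in\calC,\quad\|c'\|\le\|c\|/(10R).
\]
We claim that for fixed $k$, $i$, and $c$ there are moderately many such $k'$.

Suppose that $\|c\|>0$. The $k'_i$ are distinct powers of $d$. So the points $\pi(k'-k)$, in order of increasing norm, satisfy the hypotheses of Lemma~\ref{lem:ray} for the translate $\pi(k)^{-1}X$, and the claim follows.

Suppose that $\|c\|=0$. Then $\|k'_B\|=\|k_B\|$, which is positive by Step~3. Apply Lemma~\ref{lem:lacunary} with $R=2$ to the sum $k'_B$. It shows that $\|k_B\|$ lies between $\frac12k'_j\|c''\|$ and $\frac32k'_j\|c''\|$ for one of moderately many pairs $(j,c'')$ with $j\in B$. Each pair allows at most two values of $k'_j$, and $k'_j$ determines $k'$. This proves the claim.

Thus $\binom p2$ is at most a moderate multiple of $p$, so $p$ is moderate. This completes the proof of Theorem~\ref{thm:alld}.
\end{proof}

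\end{document}
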